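\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\df}{df}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title{Character correspondences for symmetric groups in all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

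\begin{document}
\maketitle

\begin{abstract}
Evseev proved that the height zero characters of a block of a symmetric group can be paired with those of its Brauer correspondent compatibly with restriction, modulo characters induced from intersections of defect groups. We extend this to all characters that are not congruent to zero, whatever their height, and to every subgroup containing the normaliser of a defect group. It follows that the strong subnormaliser conjecture of Moret\'o and Rizo holds for symmetric groups at every prime. We also show that Evseev's conjecture for arbitrary finite groups is false: it fails for a solvable group of order $7776$.
\end{abstract}

\section{Introduction}

\subsection{Evseev's refinement of the Alperin--McKay conjecture}

Fix a prime $p$. By a \emph{triple} $(G,P,H)$ we mean a finite group $G$, a $p$-subgroup $P$ and a subgroup $H$ with $N_G(P)\le H\le G$. The Alperin--McKay conjecture predicts that a $p$-block of $G$ with defect group $P$ has as many characters of height zero as its Brauer correspondent in $H$. Evseev~\cite{Ev1} asked for a bijection that is compatible with restriction, in the following sense.

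Let $K$ be a finite group containing $P$, and let $\C(K)=\Z\Irr(K)$. Write $\Irr(K,P)$ for the set of irreducible characters in blocks having a defect group contained in $P$. Its span is $\C(K,P)$, and $\Proj_P$ is the orthogonal projection of $\C(K)$ onto $\C(K,P)$. The \emph{defect} of $\pm\chi$, for $\chi\in\Irr(K)$, is $\df(\pm\chi)=v_p(|K|/\chi(1))$. Let $\Irr_0(K,P)$ consist of the members of $\Irr(K,P)$ of defect $v_p(|P|)$, and let $\C^p(K,P)$ be the span of the other members.

\begin{defi}[\cite{Ev1}]
If $\cS$ is a set of subgroups of $P$ closed under taking subgroups, then $\I(K,P,\cS)$ is the span of the characters induced to $K$ from subgroups having a Sylow $p$-subgroup in $\cS$. For a triple $(G,P,H)$, put
\[
\cS(G,P,H)=\{Q\le P\mid Q\le {}^gP\text{ for some }g\in G-H\},
\]
and write $\I_K=\I(K,P,\cS(G,P,H))$ for $K\in\{G,H\}$.
\end{defi}

A bijection $F\colon\pm X\to\pm Y$ is \emph{signed} if $F(-\chi)=-F(\chi)$. A triple has property (IRC) if some signed bijection $F\colon\pm\Irr_0(G,P)\to\pm\Irr_0(H,P)$ satisfies
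\begin{equation}\label{eq:res}
F(\chi)\equiv\Proj_P\Res^G_H\chi\pmod{\I_H}.
\end{equation}
Property (IRC-Bl) is the same statement for one block with defect group $P$ and its Brauer correspondent. Property (WIRC) requires~\eqref{eq:res} only modulo $\C^p(H,P)+\I_H$. Properties (pRes) and (pInd) are the inclusions
\[
\Proj_P\Res^G_H\C^p(G,P)\subset\C^p(H,P)+\I_H,\qquad \Ind_H^G\C^p(H,P)\subset\C^p(G,P)+\I_G.
\]
Evseev conjectured that (WIRC), (pRes) and (pInd) hold whenever $H=N_G(P)$ \cite[Conjectures 1.6 and 2.10]{Ev1}, and he raised the possibility of allowing any larger $H$.

For $G=S_n$, the Alperin--McKay conjecture is due to Olsson~\cite{Ol} and its Isaacs--Navarro refinement to Fong~\cite{Fo}. The main theorem of~\cite{Ev2} establishes (IRC-Bl) for $H=N_G(P)$. That paper also treats one further subgroup, $(S_p\wr S_w)\times S_e$, for which it matches characters of all heights.

We remove the restrictions on the height and on $H$. Characters lying in $\I_G$ or $\I_H$ are congruent to zero, so the natural sets to compare are
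\[
\Irr^*(G)=\Irr(G,P)-\I_G\qquad\text{and}\qquad\Irr^*(H)=\Irr(H,P)-\I_H.
\]
Following Navarro~\cite{Na2}, let $\Gamma$ be the group of automorphisms of $\mathbb Q^{\mathrm{ab}}$ that act on all roots of unity of $p'$-order by $\zeta\mapsto\zeta^{p^a}$, for some $a\in\Z$.

\begin{thm}\label{thm:main}
Let $G=S_n$, let $P$ be any $p$-subgroup of $G$, and let $N_G(P)\le H\le G$. There is a signed bijection $F\colon\pm\Irr^*(G)\to\pm\Irr^*(H)$ such that, for every $\chi\in\Irr^*(G)$:
\begin{enumerate}[(i)]
\item the congruence~\eqref{eq:res} holds;
\item $\df F(\chi)=\df\chi$;
\item $F(\chi)$ is fixed by $\Gamma$;
\item the blocks of $\chi$ and $F(\chi)$ have a common defect group $D$ with $N_G(D)\le H$, and they are Brauer correspondents.
\end{enumerate}
In particular, $F$ preserves heights.
\end{thm}

\begin{cor}\label{cor:irc}
Properties (IRC), (WIRC), (pRes) and (pInd) hold for every triple $(S_n,P,H)$, and (IRC-Bl) holds for each block of $S_n$ with defect group $P$.
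\end{cor}

\subsection{A statement about character values}

For $g\in K$, let $\Irr^g(K)$ be the set of irreducible characters of $K$ that do not vanish at $g$. The \emph{subnormaliser} $\Sub_G(x)$ of a $p$-element $x$ is generated by the elements $y\in G$ such that $\langle x\rangle$ is subnormal in $\langle x,y\rangle$.

Moret\'o and Rizo conjecture that there is a bijection $\Irr^x(G)\to\Irr^x(\Sub_G(x))$ preserving $p$-parts of degrees and the fields generated by the values at $x$. The \emph{strong} form asks that these values agree up to sign. See~\cite{Mo}, where the conjecture is also compared with Evseev's. Mart\'inez Madrid~\cite{MM} proved the strong form for $S_n$ when $p=2$, and for all $p$ when $x$ lies in a unique Sylow $p$-subgroup. He left the general case of odd $p$ open.

\begin{cor}\label{cor:sub}
Let $P$ be a Sylow $p$-subgroup of $G=S_n$, let $x\in P$, and let $\Sub_G(x)\le H\le G$. For every $g\in H$ with $p$-part $x$, the map $F$ of Theorem~\ref{thm:main} restricts to a signed bijection $\pm\Irr^g(G)\to\pm\Irr^g(H)$ which preserves $p$-parts of degrees and satisfies $F(\chi)(g)=\chi(g)$. Thus the strong subnormaliser conjecture holds for symmetric groups at every prime.
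\end{cor}

\subsection{Arbitrary finite groups}

One would like to pass from $S_n$ to all finite groups. It is known that (IRC) can fail, even for solvable groups~\cite{Ev1}; this is why the conjecture is stated in terms of (WIRC). We show that the weaker property fails too.

\begin{thm}\label{thm:counter}
Let $p=2$. There is a solvable group $G=3^{1+4}\rtimes2^{1+4}_-$ with Sylow $2$-subgroup $P$ such that $(G,P,N_G(P))$ does not satisfy (WIRC). Hence Conjectures 1.6 and 2.10 of~\cite{Ev1} are false.
\end{thm}

This example does not decide (pRes) or (pInd) for general groups, nor the cases of odd $p$ or abelian $P$.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up a notion of matched triple that is stable under composition and direct products. Sections~\ref{sec:young} and~\ref{sec:wreath} construct matchings for Young subgroups and for four kinds of pairs involving wreath products. In Section~\ref{sec:proof} we describe the overgroups of a Sylow normaliser in $S_n$ recursively, and deduce Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:counter}, which proves Theorem~\ref{thm:counter}, can be read on its own. The classification of finite simple groups enters only through Lemma~\ref{lem:prim}, for primitive groups of degree $p$ or $p+1$.

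\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Matched triples}

We use the following results from \cite[Theorems 2.3 and 2.6, Propositions 2.4 and 2.11]{Ev1}. Part (d) is due to Willems.

\begin{thm}\label{thm:ev}
Let $(G,P,H)$ be a triple.
\begin{enumerate}[(a)]
\item We have $\Ind_H^G\I_H\subset\I_G$ and $\Proj_P\Res^G_H\I_G\subset\I_H$. These two maps induce mutually inverse isomorphisms between the image of $\C(H,P)$ in $\C(H)/\I_H$ and the image of $\C(G,P)$ in $\C(G)/\I_G$.
\item If $b$ is a block of $G$ with defect group $P$ and $c$ is its Brauer correspondent in $H$, then the images of $\Z\Irr(G,b)$ and $\Z\Irr(H,c)$ correspond under these isomorphisms.
\item The groups $\I_G$ and $\I_H$ are stable under projection onto blocks.
\item A character in a block with defect group $D$ is an integer combination of characters induced from subgroups having a Sylow $p$-subgroup contained in $D$.
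\end{enumerate}
\end{thm}

By (a), for $\chi\in\C(G,P)$ and $F(\chi)\in\C(H,P)$, the congruence~\eqref{eq:res} is equivalent to
\begin{equation}\label{eq:ind}
\chi\equiv\Ind_H^GF(\chi)\pmod{\I_G}.
\end{equation}

\begin{defi}
A \emph{matching} for $(G,P,H)$ is a signed bijection $F\colon\pm X\to\pm Y$ that preserves defects, commutes with $\Gamma$ and satisfies~\eqref{eq:res}, where $X$ and $Y$ are $\Gamma$-stable sets with
\[
\Irr^*(G)\subset X\subset\Irr(G,P),\qquad\Irr^*(H)\subset Y\subset\Irr(H,P).
\]
The triple is \emph{matched} if it has a matching.
\end{defi}

By (a), a matching restricts to a bijection $\pm\Irr^*(G)\to\pm\Irr^*(H)$. By (b) and (c), this restriction sends the characters in a block with defect group $P$ onto those in its Brauer correspondent.

\begin{lem}\label{lem:comp}
Let $N_G(P)\le H\le M\le G$, and suppose that $(M,P,H)$ is matched.
\begin{enumerate}[(i)]
\item If $(G,P,M)$ is matched, then so is $(G,P,H)$.
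\item If $(G,P,H)$ is matched and $\cS(G,P,M)=\cS(G,P,H)$, then $(G,P,M)$ is matched.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\cS=\cS(G,P,H)$ is the union of $\cS(G,P,M)$ and $\cS(M,P,H)$. For $K\in\{G,M,H\}$, let $A_K$ be the image of $\C(K,P)$ in $\C(K)/\I(K,P,\cS)$. By Theorem~\ref{thm:ev}(a), induction gives surjections $A_H\to A_M\to A_G$ whose composite is bijective. So both maps are bijective.

A matching for any of the three triples therefore restricts to a signed bijection between the characters with non-zero image in the relevant groups $A_K$. For (i), compose two of these restrictions. For (ii), compose one with the inverse of another. In each case~\eqref{eq:ind} follows from transitivity of induction.
\end{proof}

\begin{lem}\label{lem:prod}
A direct product of two matched triples is matched.
\end{lem}

\begin{proof}
Let $F_i$ be a matching for $(G_i,P_i,H_i)$. The set $\cS$ of the product contains $Q\times P_2$ for all $Q\in\cS(G_1,P_1,H_1)$. By Theorem~\ref{thm:ev}(d), it follows that $\I_{K_1}\otimes\C(K_2,P_2)\subset\I_{K_1\times K_2}$ for $K=G$ and for $K=H$. The same holds with the factors exchanged. Hence $\chi_1\times\chi_2\mapsto F_1(\chi_1)\times F_2(\chi_2)$ is a matching.
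\end{proof}

Now let $H\le G$ have index prime to $p$, and let $P$ be a Sylow $p$-subgroup of $H$. Call a subgroup of $G$ \emph{negligible} if its Sylow $p$-subgroups fix more than one point of $G/H$. By Sylow's theorem, a subgroup of $P$ is negligible exactly when it lies in ${}^gP$ for some $g\notin H$. Thus $N_G(P)\le H$ if and only if $P$ is not negligible. In that case we call the pair $(G,H)$ \emph{admissible}, and we call it \emph{matched} if $(G,P,H)$ is matched. For an admissible pair, $\Proj_P$ is the identity, and $\I_G$ and $\I_H$ are spanned by the characters induced from negligible subgroups.

\subsection{Characters of symmetric groups}

For this subsection see~\cite{JK,Ma}. Identify $\Lambda=\bigoplus_m\C(S_m)$, under the induction product, with the ring of symmetric functions. Thus $s_\la$ is the irreducible character labelled by $\la$, and $h_m$ is the trivial character of $S_m$. The products $h_\nu=\prod_ih_{\nu_i}$ are the permutation characters of the Young subgroups $S_\nu$, and they form a $\Z$-basis of $\Lambda$. The restriction of $s_\la$ to $S_a\times S_b$ is $\sum_{\kappa\vdash a}s_\kappa\times s_{\la/\kappa}$, where $s_{\la/\kappa}=0$ unless $\kappa\subset\la$.

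Let $d=p^k$. A partition $\la$ corresponds bijectively to its $d$-core together with its $d$-quotient $(\la(0),\dots,\la(d-1))$. Its $d$-weight is $w_d(\la)=\sum_i|\la(i)|$. We write $\epsilon(\la)$ for its $d$-sign, which is $1$ for a $d$-core.

For $f\in\C(S_{dm})$, let $\varphi_d(f)$ be the class function on $S_m$ whose value at cycle type $\alpha$ is the value of $f$ at cycle type $d\alpha$. Put $\varphi_d=0$ in degrees not divisible by $d$. Then $\varphi_d$ is the ring endomorphism of $\Lambda$ with $h_{dm}\mapsto h_m$, and $h_m\mapsto0$ for $d\nmid m$. Farahat's formula (\cite{Fa}; see \cite[Section 6]{Ev2}) states that
\begin{equation}\label{eq:far}
\varphi_d(s_{\la/\mu})=\begin{cases}\epsilon(\la)\epsilon(\mu)\prod_is_{\la(i)/\mu(i)}&\text{if $\la$ and $\mu$ have the same $d$-core,}\\0&\text{otherwise.}\end{cases}
\end{equation}

If $\la$ has $d$-core $\kappa$ and $d$-weight $w$, then
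\begin{equation}\label{eq:def}
\df s_\la=\df s_\kappa+w\,v_p(d!)+\sum_i\df s_{\la(i)}.
\end{equation}
Indeed, the hook formula gives $\df s_\la=\sum_{j\ge1}w_{p^j}(\la)$. For $j\le k$ we have $w_{p^j}(\la)=w_{p^j}(\kappa)+wp^{k-j}$. For $j>k$ we have $w_{p^j}(\la)=\sum_iw_{p^{j-k}}(\la(i))$ and $w_{p^j}(\kappa)=0$.

Call $P\le S_n$ \emph{standard} if it is a Sylow $p$-subgroup of the symmetric group on a subset of size divisible by $p$. Sylow $p$-subgroups of $S_n$ are standard. So is a defect group of the block containing $s_\la$; it moves exactly $p\,w_p(\la)$ points.

For standard $P$, let $\Om_i$ be the union of the $P$-orbits of size $p^i$. Then $|\Om_i|<p^{i+1}$ for $i\ge1$, and $P$ is the direct product of its transitive constituents. Moreover $N_{S_n}(P)=\prod_iN_i$, where $N_i\le\Sym(\Om_i)$ is transitive and $N_0=\Sym(\Om_0)$. If $P$ is a Sylow $p$-subgroup of $S_{p^k}$, then $N_{S_{p^k}}(P)/P\cong C_{p-1}^k$.

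\begin{lem}\label{lem:orbit}
If a $p$-group acts on a set of size divisible by $p^t$ and has an orbit of size at most $p^t$, then it has an invariant subset of size $p^t$.
\end{lem}

\begin{proof}
The sizes of the orbits with at most $p^t$ points add up to a positive multiple of $p^t$. When they are added in decreasing order, some partial sum equals $p^t$.
\end{proof}

\subsection{Wreath products}

Let $L$ be a finite group and $T\le S_m$. For $f\in\C(T)$ and $\phi\in\C(L)$, let $f[\phi]$ be the class function on $L\wr T$ with value $f(\sigma)\phi(x_1)\cdots\phi(x_r)$ at an element that lies over $\sigma\in T$ and has cycle products $x_1,\dots,x_r$. Give $R(L)=\bigoplus_m\C(L\wr S_m)$ the induction product. The following facts are standard; see \cite[\S4.3]{JK} and \cite[\S2.3]{Ev2}.

\begin{enumerate}[(W1)]
\item Each $f[\phi]$ is a virtual character, and $f\mapsto f[\phi]$ is a ring homomorphism $\Lambda\to R(L)$. Also
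\[
h_m[\phi+\psi]=\sum_{j=0}^mh_j[\phi]\,h_{m-j}[\psi],\qquad s_\mu[-\phi]=(-1)^{|\mu|}s_{\mu'}[\phi].
\]
\item The irreducible characters of the groups $L\wr S_m$ are, without repetition, the products $\prod_{\phi\in\Irr(L)}s_{\mu_\phi}[\phi]$, where the $\mu_\phi$ are partitions. Such a product has defect $\sum_\phi(|\mu_\phi|\df\phi+\df s_{\mu_\phi})$.
\item For $U\le L$, $T'\le T$, $f\in\C(T')$ and a character $\phi$ of $U$, we have $\Ind_{U\wr T'}^{L\wr T}f[\phi]=(\Ind_{T'}^Tf)[\Ind_U^L\phi]$. Restriction is a ring homomorphism $R(L)\to R(U)$ sending $f[\psi]$ to $f[\Res^L_U\psi]$.
\end{enumerate}
By (W1) and (W2), the ring $R(L)$ is generated by the $h_m[\phi]$, where $\phi$ runs over any $\Z$-basis of $\C(L)$.

\section{Young subgroups}\label{sec:young}

In this section $G=S_n$ and $P$ is standard. We partition the $n$ points into two sets $A$ and $B$, each a union of some of the $\Om_i$. Put $M=\Sym(A)\times\Sym(B)$, so that $N_G(P)\le M$ and $P=P_A\times P_B$.

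\begin{lem}\label{lem:swap}
Let $Q\le P$. Suppose that one of $A,B$ contains a $P$-orbit $O$, and that the other contains a $Q$-invariant set $O'$ with $|O'|=|O|$ and $O'\cap\Om_0=\varnothing$. Then $Q\in\cS(G,P,M)$.
\end{lem}

\begin{proof}
Let $\tau$ be an involution that exchanges $O$ with $O'$ and fixes all other points. Then $\tau\notin M$ and ${}^\tau Q\le M$. The group ${}^\tau Q$ fixes $\Om_0$ pointwise: if $|O|>1$ then $\tau$ does, and if $|O|=1$ then $\tau$ centralises $Q$. Since $P$ is a Sylow $p$-subgroup of the pointwise stabiliser of $\Om_0$ in $M$, we get ${}^{y\tau}Q\le P$ for some $y\in M$.
\end{proof}

The next bijection changes the core of a partition and keeps its quotient, as in Enguehard's isometries~\cite{En}.

\begin{prop}\label{prop:two}
If $A=\bigcup_{i<j}\Om_i$ for some $j\ge1$, then $(G,P,M)$ is matched.
\end{prop}

\begin{proof}
We may assume that $A$ and $B$ are non-empty and, after decreasing $j$, that $\Om_{j-1}\ne\varnothing$. Put $d=p^j$, $|B|=dw$ and $u=|A-\Om_0|$, so that $u<d$.

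The kernel $\mathcal K$ of $\varphi_d$ on $\C(\Sym(B))$ is spanned by the $h_\nu$ for which some part of $\nu$ is not divisible by $d$. For such $\nu$, we may assume that $S_\nu$ has a Sylow $p$-subgroup $Q\le P_B$. It has an orbit of size at most $p^{j-1}$ on $B$. Lemmas~\ref{lem:orbit} and~\ref{lem:swap} give $P_A\times Q\in\cS(G,P,M)$. By Theorem~\ref{thm:ev}(d),
\begin{equation}\label{eq:ker}
\C(\Sym(A),P_A)\otimes\mathcal K\subset\I_M.
\end{equation}

Let $Z$ be the set of partitions of $|A|$ of $p$-weight at most $u/p$. They are all $d$-cores, since $u<d$. The set $\Irr(M,P)$ consists of the $s_\kappa\times s_\mu$ with $\kappa\in Z$ and $\mu\vdash dw$. Hence, for $\la\vdash n$,
\[
\Proj_P\Res^G_Ms_\la=\sum_{\kappa\in Z}s_\kappa\times s_{\la/\kappa}.
\]
Let $X$ consist of the $s_\la$ whose $d$-core lies in $Z$. These have $p$-weight at most $(u+dw)/p$, so $X\subset\Irr(G,P)$. Let $Y$ consist of the $s_\kappa\times s_\mu$ with $\kappa\in Z$ and $\mu$ of empty $d$-core. By~\eqref{eq:far}, \eqref{eq:ker} and Theorem~\ref{thm:ev}(a), the other members of $\Irr(G,P)$ and $\Irr(M,P)$ lie in $\I_G$ and $\I_M$ respectively.

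For $s_\la\in X$ with $d$-core $\kappa$, let $\mu$ be the partition with empty $d$-core and the same $d$-quotient as $\la$. Put
\[
F(s_\la)=\epsilon(\la)\epsilon(\mu)\,s_\kappa\times s_\mu.
\]
This defines a signed bijection $\pm X\to\pm Y$ between rational characters. It satisfies~\eqref{eq:res} by~\eqref{eq:far} and~\eqref{eq:ker}, and it preserves defects by~\eqref{eq:def}.
\end{proof}

\begin{prop}\label{prop:young}
The triple $(G,P,M)$ is matched for every choice of $A$.
\end{prop}

\begin{proof}
List the non-empty $\Om_i$ in order of increasing $i$, and group them into maximal runs that lie on the same side of the partition. Let $W_1,\dots,W_r$ be the unions of these runs; they lie alternately in $A$ and in $B$. Put $H=\prod_s\Sym(W_s)$. Repeated use of Proposition~\ref{prop:two} and Lemmas~\ref{lem:comp}(i) and~\ref{lem:prod} shows that $(G,P,H)$ and $(M,P,H)$ are matched. By Lemma~\ref{lem:comp}(ii), it remains to prove $\cS(G,P,H)\subset\cS(G,P,M)$.

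Let $p^{t_s}$ be the largest size of a $P$-orbit in $W_s$, and put $t_0=-1$. Let $Q\le P$ lie outside $\cS(G,P,M)$. By Lemmas~\ref{lem:orbit} and~\ref{lem:swap}, $Q$ has no orbit of size at most $p^{t_s}$ in $W_{s+1}$. Therefore $W_s$ is the union of the $Q$-orbits $O$ with $p^{t_{s-1}}<|O|\le p^{t_s}$.

Suppose that $Q\le{}^gP$. Then $g\in M$, so ${}^{g^{-1}}Q$ is also a subgroup of $P$ outside $\cS(G,P,M)$. The same description of the $W_s$ applies to it, and thus $g$ stabilises each $W_s$. Hence $g\in H$, and $Q\notin\cS(G,P,H)$.
\end{proof}

\section{Signed bijections for wreath products}\label{sec:wreath}

We write $P_m$ for a Sylow $p$-subgroup of $S_m$.

\subsection{From $S_{dw}$ to $S_d\wr S_w$}

\begin{lem}\label{lem:twist}
Let $m\ge2$, and let $U=U_1\times U_2\le S_d$, where $U_1$ and $U_2$ act on complementary non-empty sets $O_1$ and $O_2$. Then some element of $S_{dm}$ outside $S_d\wr S_m$ normalises $U\wr P_m$.
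\end{lem}

\begin{proof}
Choose $1\ne z\in C_{S_m}(P_m)$. Let it act on $O_1\times\{1,\dots,m\}$ through the second coordinate, and trivially on $O_2\times\{1,\dots,m\}$. This permutation normalises $U^m$, centralises $P_m$ and does not preserve the block system.
\end{proof}

For partitions with empty core, the bijection below is that of Rouquier~\cite{Ro} and Evseev \cite[Theorem 3.7]{Ev2}. The use of a basis of permutation characters also follows \cite[Section 4]{Ev2}. We need to include the partitions of weight $w-1$ as well, so we give a full proof.

\begin{prop}\label{prop:block}
If $d>1$ is a power of $p$ and $w\ge2$, then $(S_{dw},S_d\wr S_w)$ is matched.
\end{prop}

\begin{proof}
Write $(G,H)$ for the pair. It is admissible, because the blocks of imprimitivity are the orbits of the group generated by those elements of $P_d\wr P_w$ that move at most $d$ points. We identify $G/H$ with the set of partitions of the $dw$ points into sets of size $d$.

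Let $u\in S_d$ be a $d$-cycle. For $\sigma\in S_m$, let $g_\sigma\in S_d\wr S_m$ be an element over $\sigma$ all of whose cycle products equal $u$. For $\xi\in\C(S_d\wr S_m)$, define class functions on $S_m$ and on $S_{m-1}\times S_d$ by
\[
\pi(\xi)(\sigma)=\xi(g_\sigma),\qquad\delta(\xi)(\sigma,z)=\xi(g_\sigma,z),
\]
where $(g_\sigma,z)\in(S_d\wr S_{m-1})\times S_d$. Put $\delta=0$ in degree $0$. The formula for induced characters gives
\[
\pi(\xi\eta)=\pi(\xi)\pi(\eta),\qquad\delta(\xi\eta)=\delta(\xi)\pi(\eta)+\pi(\xi)\delta(\eta),
\]
where $\Lambda$ acts on the first factor of $\Lambda\otimes\C(S_d)$.

If $\phi(u)=1$, then $\pi(s_\mu[\phi])=s_\mu$ and $\delta(s_\mu[\phi])=s_{\mu/(1)}\otimes\phi$. If $\phi(u)=0$ and $\mu\ne\varnothing$, then $\pi$ and $\delta$ both kill $s_\mu[\phi]$, except that $\delta(h_1[\phi])=1\otimes\phi$. We claim that
\begin{equation}\label{eq:pd}
\xi\in\C(H),\quad\pi(\xi)=0,\quad\delta(\xi)=0\qquad\Longrightarrow\qquad\xi\in\I_H.
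\end{equation}

The group $\C(H)$ is spanned by the monomials $\prod_ih_{m_i}[h_{\nu^i}]$ with $\nu^i\vdash d$, $m_i\ge1$ and $\sum_im_i=w$. Define the \emph{excess} of a monomial to be the sum of the $m_i$ with $\nu^i\ne(d)$. Note that $h_\nu(u)=0$ for $\nu\ne(d)$. A monomial $h_\alpha[h_d]$ of excess $0$ is sent by $\pi$ to $h_\alpha$. A monomial $h_\beta[h_d]\,h_1[h_\nu]$ of excess $1$ is sent by $(\pi,\delta)$ to $(0,h_\beta\otimes h_\nu)$. So these monomials have linearly independent images, while all other monomials are killed. Thus $\xi$ in~\eqref{eq:pd} is an integer combination of monomials of excess at least $2$.

By (W3), such a monomial is induced from $\prod_iS_{\nu^i}\wr S_{m_i}$. If $m_i\ge2$ for some $\nu^i\ne(d)$, this subgroup is negligible by Lemma~\ref{lem:twist}. Otherwise a Sylow $p$-subgroup of it stabilises two blocks and is intransitive on each. By Lemma~\ref{lem:orbit} it has an invariant subset of size $d/p$ in each of them. Exchanging these subsets produces a second invariant partition, so the subgroup is again negligible. This proves~\eqref{eq:pd}.

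If $\sigma$ has cycle type $\alpha$, then $g_\sigma$ has cycle type $d\alpha$. Hence, for $\la\vdash dw$,
\begin{equation}\label{eq:pds}
\pi(\Res^G_Hs_\la)=\varphi_d(s_\la),\qquad\delta(\Res^G_Hs_\la)=\sum_{\mu\vdash d}\varphi_d(s_{\la/\mu})\otimes s_\mu.
\end{equation}
For $0\le i<d$, let $\mu^i\vdash d$ be the hook whose $d$-quotient has $(1)$ in position $i$, and put $\eta_i=\epsilon(\mu^i)s_{\mu^i}$. Then $\eta_i(u)=1$. Every other $\rho\vdash d$ is a $d$-core, and $s_\rho(u)=0$.

Let $X$ consist of the $s_\la$ of $d$-weight at least $w-1$, and define
\[
F(s_\la)=\begin{cases}\epsilon(\la)\prod_is_{\la(i)}[\eta_i]&\text{if $\la$ has empty $d$-core,}\\ \epsilon(\la)\,h_1[s_\rho]\prod_is_{\la(i)}[\eta_i]&\text{if $\la$ has $d$-core $\rho\vdash d$.}\end{cases}
\]
By (W1) and (W2), this is a signed bijection onto $\pm Y$, where $Y$ consists of the characters $\prod_\phi s_{\mu_\phi}[\phi]$ of $H$ with $\sum_{\phi(u)=0}|\mu_\phi|\le1$.

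By~\eqref{eq:far} and~\eqref{eq:pds}, the pair $(\pi,\delta)$ takes the same value on $F(s_\la)$ and on $\Res^G_Hs_\la$. In the first case this value is
\[
\epsilon(\la)\Bigl(\prod_is_{\la(i)},\ \sum_j\Bigl(s_{\la(j)/(1)}\prod_{i\ne j}s_{\la(i)}\Bigr)\otimes\eta_j\Bigr),
\]
and in the second it is $\epsilon(\la)\bigl(0,(\prod_is_{\la(i)})\otimes s_\rho\bigr)$. Both maps kill the irreducible characters of $H$ outside $Y$, as well as the restrictions of those of $G$ outside $X$. So~\eqref{eq:pd} and Theorem~\ref{thm:ev}(a) give~\eqref{eq:res} and the required conditions on $X$ and $Y$.

All the characters involved are rational. Since $\df\eta_i=v_p(d!)$, defects are preserved by~\eqref{eq:def} and (W2).
\end{proof}

\subsection{Changing the base group and the top group}

For the principal block of $S_p$, the next step is carried out in \cite[\S5.1]{Ev2} by means of derived equivalences. A character-theoretic argument works in general.

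\begin{prop}\label{prop:base}
If $(L,M)$ is a matched pair, then so is $(L\wr S_w,M\wr S_w)$.
\end{prop}

\begin{proof}
The coset space of $M\wr S_m$ in $L\wr S_m$ is $(L/M)^m$. A Sylow $p$-subgroup of $L^m$ fixes just one of its points, so the pair is admissible. Let $J_m$ be its subgroup $\I_{M\wr S_m}$, and let $J=\bigoplus_{m\ge1}J_m$. If $V\le M\wr S_m$ is negligible, then so is $V\times(M\wr S_{m'})$ in $M\wr S_{m+m'}$. Hence $J$ is an ideal of $R(M)$.

If $U\le M$ is negligible and $m\ge1$, then $U\wr S_m$ is negligible, as one sees from the constant tuples in $(L/M)^m$. By (W3), $h_m[\Ind_U^M\phi]\in J$ for every character $\phi$ of $U$. By (W1), the map $\psi\mapsto\sum_mh_m[\psi]t^m$ is a homomorphism from $\C(M)$ to the unit group of $(R(M)/J)[[t]]$. We have just shown that it is trivial on $\I_M$. Consequently
\begin{equation}\label{eq:pleth}
\psi\equiv\psi'\pmod{\I_M}\quad\Longrightarrow\quad f[\psi]\equiv f[\psi']\pmod J\quad\text{for all }f\in\Lambda.
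\end{equation}

Let $F_0\colon\pm X_0\to\pm Y_0$ be a matching for $(L,M)$. Define
\[
F\Bigl(\prod_{\phi\in X_0}s_{\mu_\phi}[\phi]\Bigr)=\prod_{\phi\in X_0}s_{\mu_\phi}[F_0(\phi)].
\]
By (W1) and (W2), this is a signed bijection between the irreducible characters built from $X_0$ and those built from $Y_0$. It preserves defects and commutes with $\Gamma$. It satisfies~\eqref{eq:res} by (W3) and~\eqref{eq:pleth}. Taking $\psi'=0$ in~\eqref{eq:pleth}, we see that the remaining irreducible characters of $M\wr S_w$ lie in $J$, and so do the restrictions of the remaining ones of $L\wr S_w$.
\end{proof}

Call $T\le S_w$ \emph{exceptional} if $p\ge5$ and $(w,T)$ is $(p,\AGL_1(p))$ or $(p+1,\PGL_2(p))$.

\begin{lem}\label{lem:prim}
If $(S_w,T)$ is admissible and $T$ is primitive, then $T=S_w$ or $T$ is exceptional.
\end{lem}

\begin{proof}
If $w<p$, the Sylow normaliser is $S_w$. Let $w\ge p$. Then $T$ contains a $p$-cycle and an odd permutation. For odd $p$, the latter can be taken to be a product of $p^{k-1}$ disjoint $(p-1)$-cycles on a Sylow orbit of size $p^k>1$.

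By Jordan's theorems, a primitive group contains the alternating group if it contains a transposition, a $3$-cycle, or a $p$-cycle with at least three fixed points. So $T=S_w$ if $p\le3$ or $w\ge p+3$. The same holds if $w=p+2$, since $T$ then contains a transposition.

In the remaining cases $p\ge5$, $w\in\{p,p+1\}$, and $T$ contains a $(p-1)$-cycle. Let $T$ be a primitive group not containing $A_w$. By \cite[Theorem 1.2]{Jo}, if $w$ is odd and $T$ contains a $(w-1)$-cycle, then $\AGL_a(q)\le T\le\mathrm{A\Gamma L}_a(q)$ with $w=q^a$. If $T$ contains a $(w-2)$-cycle, then $\PGL_2(q)\le T\le\mathrm{P\Gamma L}_2(q)$ with $w=q+1$. In our two cases this makes $T$ exceptional.
\end{proof}

\begin{prop}\label{prop:top}
If $T\le S_w$ is exceptional and $L$ is any finite group, then $(L\wr S_w,L\wr T)$ is matched.
\end{prop}

\begin{proof}
A subgroup of order $p$ in $S_w$ fixes exactly one point of $S_w/T$. So the pair is admissible, and a $p$-subgroup is negligible if and only if it lies in $L^w$.

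Suppose first that $L=1$. We use the well-known character tables of $T$ and the Murnaghan--Nakayama rule. Each of $S_w$ and $T$ has a single class of $p$-singular elements, that of a $p$-cycle $u$. Each has exactly $p$ irreducible characters of defect $1$, all with value $\pm1$ at $u$; the others have defect $0$ and vanish at $u$. All character values lie in $\mathbb Q(\zeta_{p-1},\zeta_{p+1}+\zeta_{p+1}^{-1})$, where $\zeta_m$ is a primitive $m$th root of unity, and $\Gamma$ fixes this field.

Choose a signed bijection $F_T$ between the characters of defect $1$ with $F_T(\chi)(u)=\chi(u)$. By a theorem of Brauer (see \cite[\S4.1]{Ev2}), a virtual character that vanishes on $p$-singular elements is an integer combination of characters induced from $p'$-subgroups. Hence $F_T$ is a matching.

Now let $L$ be arbitrary, and let $T'$ be $S_w$ or $T$. By Clifford theory, an irreducible character of $L\wr T'$ is induced from a negligible subgroup unless it lies over a character of $L^w$ with at least $p$ equal factors. The characters that do so are, without repetition:
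\begin{itemize}
\item $\chi[\alpha]$, with $\alpha\in\Irr(L)$ and $\chi\in\Irr(T')$;
\item if $w=p+1$, the characters induced from $\chi[\alpha]\times\beta$, with $\alpha\ne\beta$ in $\Irr(L)$ and $\chi\in\Irr(T'_1)$. Here the point stabiliser $T'_1$ is $S_p$ or $\AGL_1(p)$.
\end{itemize}
By (W3), if $\chi$ is replaced by an integer combination of characters induced from $p'$-subgroups, either construction yields an element of $\I_{L\wr T'}$. We may therefore discard the $\chi$ of defect $0$. For the others, replace $\chi$ by $F_T(\chi)$ in the first family and by $F_{T_1}(\chi)$ in the second. The resulting signed bijection preserves defects and commutes with $\Gamma$. It satisfies~\eqref{eq:ind} by (W3) and the case $L=1$.
\end{proof}

\subsection{Diagonal subgroups}

Write $\Delta K$ for the diagonal copy of $K$ in $K^w$. The next result generalises the last step in \cite[\S5.3]{Ev2}.

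\begin{prop}\label{prop:diag}
Let $w>1$ be a power of $p$, and let $P_w\le T\le S_w$. Let $L_0$ be a normal subgroup of a finite group $L$ such that $L/L_0$ is an abelian $p'$-group. For $L_0\le K\le L$, put $H(K)=L_0^w(\Delta K\times T)$. Then $(L\wr T,H(L))$ is matched.
\end{prop}

\begin{proof}
Put $G=L\wr T$ and $H=H(L)$, and assume that $L\ne L_0$. For $K\ne L_0$, the coset space of $H(K)$ in $K\wr T$ is $(K/L_0)^w$ modulo constant vectors. Every $p$-subgroup of $K\wr T$ is conjugate into $L_0\wr T$, which acts on this space by permuting coordinates. By coprime action, a $p$-subgroup is negligible if and only if it is intransitive on the $w$ coordinates. In particular, $(K\wr T,H(K))$ is admissible.

Let $X=\{\chi[\alpha]\mid\alpha\in\Irr(L),\ \chi\in\Irr(T)\}$. Let $Y$ be the set of irreducible characters of $H$ lying over some $\beta^{\times w}$ with $\beta\in\Irr(L_0)$. Every other irreducible character of $G$ or $H$ is induced from the inertia group of a character of $L^w$ or $L_0^w$ whose factors are not all equal. Such an inertia group is negligible. For $G$ this is clear, and for $H$ it holds because every $p$-subgroup of $H$ lies in the normal subgroup $L_0\wr T$.

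Given $\beta\in\Irr(L_0)$, choose $K\ge L_0$ maximal such that $\beta$ extends to $K$. As $K$ is normal in $L$, we can make the same choice for all conjugates of $\beta$ under $L$ and $\Gamma$. By Gallagher's theorem \cite[Corollary 6.17]{Is}, the set $E$ of irreducible characters of $K$ over $\beta$ consists of extensions of $\beta$, and $\Irr(K/L_0)$ permutes it regularly. If $x\in L$ fixes $\gamma\in E$, then $\gamma$ extends to $\langle K,x\rangle$, so $x\in K$. Thus the irreducible characters of $L$ over $\beta$ are the $\Ind_K^L\gamma$ with $\gamma\in E$, and two of them coincide exactly when the $\gamma$ are $L$-conjugate.

For $\gamma\in E$ and $\chi\in\Irr(T)$, let $\gamma_\chi$ be the restriction of $\chi[\gamma]$ to $H(K)$. We have $H(K)/L_0^w\cong K/L_0\times T$. Multiplying $\gamma$ by $\mu\in\Irr(K/L_0)$ multiplies $\gamma_\chi$ by $\mu^w$, and $w$ is prime to $|K/L_0|$. By Gallagher's theorem again, $(\gamma,\chi)\mapsto\gamma_\chi$ is a bijection from $E\times\Irr(T)$ onto the set of irreducible characters of $H(K)$ over $\beta^{\times w}$.

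The subgroup $H(K)$ is normal in $H=H(K)\,\Delta L$. The diagonal element given by $x\in L$ conjugates $\gamma_\chi$ to $({}^x\gamma)_\chi$. So $\gamma_\chi$ has inertia group $H(K)$, and by Clifford theory
\[
F\bigl(\chi[\Ind_K^L\gamma]\bigr)=\Ind_{H(K)}^H\gamma_\chi
\]
defines a bijection $X\to Y$. It commutes with $\Gamma$. It preserves defects, since $p\nmid|G:H|$ and both degrees have the same $p$-part as $\beta(1)^w\chi(1)$.

Finally, Theorem~\ref{thm:ev}(a) for $(K\wr T,H(K))$ shows that $\Ind_{H(K)}^{K\wr T}\gamma_\chi\equiv\chi[\gamma]$ modulo characters induced from subgroups with intransitive Sylow $p$-subgroups. If $K=L_0$, this is an equality. Inducing to $G$ and using (W3), we obtain~\eqref{eq:ind}.
\end{proof}

\section{From wreath products to arbitrary overgroups}\label{sec:proof}

\subsection{Overgroups of a Sylow normaliser}

\begin{prop}\label{prop:structure}
Let $(S_n,H)$ be admissible, with $H$ transitive and imprimitive. Then $n=dw$, where $d>1$ is a power of $p$ and $w>1$. There are admissible pairs $(S_d,L)$ and $(S_w,T)$, with $T$ equal to $S_w$ or exceptional, such that $H$ is conjugate to $L\wr T$ or to a group $H(L)$ as in Proposition~\ref{prop:diag}.
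\end{prop}

\begin{proof}
Choose a non-trivial block system, with $w$ blocks of size $d$, on which $H$ induces a primitive group $T$. We may assume that $H\le L\wr T$, where $L$ is the group induced on each block by its stabiliser in $H$. A Sylow $p$-subgroup $P$ of $H$ is also one of $L\wr T$ and of $S_d\wr S_w$. After conjugating in $L\wr T$, we have $P=P_d\wr P_w$.

Since $N_{S_n}(P)\le H$, Lemma~\ref{lem:twist} shows that $P_d$ is transitive. So $d$ is a power of $p$. Put $N=N_{S_d}(P_d)$. As $\Delta N\times N_{S_w}(P_w)$ normalises $P$, the pairs $(S_d,L)$ and $(S_w,T)$ are admissible, and Lemma~\ref{lem:prim} applies to $T$.

Let $L_0=\{x\in L\mid(x,1,\dots,1;1)\in H\}$. This is a normal subgroup of $L$ containing $P_d$, and $L_0^w\le H$ by transitivity. The Frattini argument gives $L=L_0N$. Hence $\Delta L\le H$, and $C=L/L_0$ is an abelian $p'$-group. If $C$ is trivial, then $H=L\wr T$.

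Assume that $C$ is non-trivial, and write it additively. Put $\bar H=H/L_0^w\le C^w\rtimes T$ and $V=\bar H\cap C^w$. Then $V$ is $T$-invariant and contains the constant vectors. By the definition of $L_0$, it contains no non-zero vector supported on one coordinate.

The stabiliser in $T$ of a coordinate $i$ contains a $(w-1)$-cycle on the other coordinates. Sum the images of $(c_1,\dots,c_w)\in V$ under the powers of this cycle, and subtract a suitable constant vector. The result has entry $wc_i-\sum_jc_j$ in position $i$ and zeros elsewhere. Therefore
\begin{equation}\label{eq:code}
wc_i=\sum_jc_j\qquad\text{for all }(c_1,\dots,c_w)\in V\text{ and all }i.
\end{equation}

Suppose that $P_w$ is intransitive, and let $O$ be one of its orbits. The copy of $N$ acting diagonally on the blocks in $O$, and trivially on the others, normalises $P$. So for each $c\in C$, the vector equal to $c$ on $O$ and to $0$ elsewhere lies in $V$. Taking $i\notin O$ in~\eqref{eq:code} gives $|O|c=0$. Since $|O|$ is a power of $p$, this forces $C=0$, a contradiction. Hence $w$ is a power of $p$, and~\eqref{eq:code} shows that $V$ consists of the constant vectors. Also $T$ is $S_w$ or $\AGL_1(p)$.

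It remains to conjugate $\bar H$ to $V\times T$. The homomorphism $\bar H\to C$ given by $(c;t)\mapsto\sum_ic_i$ is bijective on $V$. Its kernel is a complement $\{(c(t);t)\mid t\in T\}$ to $V$. On the stabiliser $T_1$ of the first coordinate, $t\mapsto c(t)_1$ is a homomorphism to $C$. For both choices of $T$, it extends to a homomorphism $\theta\colon T\to C$. Subtracting the constant vector $\theta(t)$ from $c(t)$, we obtain a complement with $c(t)_1=0$ for all $t\in T_1$.

In the natural action of this complement on $C\times\{1,\dots,w\}$, the orbit of $(0,1)$ has $w$ points. It is therefore the graph of a vector $v\in C^w$. Conjugation by $-v$ turns the complement into $T$ and fixes $V$. Thus $H$ is conjugate to $L_0^w(\Delta L\times T)$.
\end{proof}

\begin{thm}\label{thm:sylow}
Every admissible pair $(S_n,H)$ is matched.
\end{thm}

\begin{proof}
We use induction on $n$, and may assume that $H\ne S_n$. Let $P$ be a Sylow $p$-subgroup of $H$.

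Suppose that $H$ is intransitive. Let $A$ be an orbit and $B$ its complement; both are unions of some of the $\Om_i$. Let $H_A$ and $H_B$ be the groups induced by $H$ on $A$ and $B$. The group $H\cap\Sym(A)$ is normal in $H_A$ and contains a Sylow normaliser of $\Sym(A)$. By the Frattini argument it equals $H_A$, so $H=H_A\times H_B$. The result follows from Proposition~\ref{prop:young}, the inductive hypothesis and Lemmas~\ref{lem:comp}(i) and~\ref{lem:prod}.

If $H$ is primitive, apply Lemma~\ref{lem:prim} and Proposition~\ref{prop:top} with $L=1$.

Otherwise, Proposition~\ref{prop:structure} gives, up to conjugacy, a chain
\[
S_n\ \ge\ S_d\wr S_w\ \ge\ L\wr S_w\ \ge\ L\wr T\ \ge\ H.
\]
Each step is either an equality or a matched pair, by Propositions~\ref{prop:block}, \ref{prop:base}, \ref{prop:top} and~\ref{prop:diag} respectively. The second step uses the inductive hypothesis for $(S_d,L)$. Lemma~\ref{lem:comp}(i) completes the proof.
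\end{proof}

\subsection{Blocks of arbitrary defect}

\begin{prop}\label{prop:blocks}
Let $b$ be a block of $G=S_n$ with defect group $D$. Let $N_G(D)\le H\le G$, and let $c$ be the Brauer correspondent of $b$ in $H$. For the triple $(G,D,H)$, there is a signed bijection
\[
\pm(\Irr(G,b)-\I_G)\longrightarrow\pm(\Irr(H,c)-\I_H)
\]
with properties (i)--(iii) of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
The group $D$ is standard; let $\Om_0$ be its set of fixed points. If $|\Om_0|\le1$, then $D$ is a Sylow $p$-subgroup, and we restrict the matching of Theorem~\ref{thm:sylow} to $b$. Assume that $|\Om_0|\ge2$.

Declare points $i$ and $j$ equivalent if $i=j$ or $(i\,j)\in H$. The group $H$ permutes the equivalence classes, and $\Om_0$ lies in a single class $A$. Let $B$ be the complement of $A$. The stabiliser of $A$ in $H$ has the form $M=\Sym(A)\times M'$, and it contains $N_G(D)$. So $A$ is a union of some of the $\Om_i$, and $(\Sym(B),M')$ is admissible. By Proposition~\ref{prop:young}, Theorem~\ref{thm:sylow} and Lemmas~\ref{lem:comp}(i) and~\ref{lem:prod}, the triple $(G,D,M)$ has a matching $F_M$.

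We have $\cS(G,D,M)=\cS(G,D,H)$. To see this, let $Q\le D\cap{}^hD$ with $h\in H-M$, and let $i\in\Om_0$. Then $Q$ fixes $i\in A$ and $h(i)\notin A$. The transposition of these two points centralises $Q$ and lies outside $H$, so $Q\in\cS(G,D,H)$.

Let $c_M$ be the Brauer correspondent of $b$ in $M$. We claim that induction is a bijection $\Irr(M,c_M)\to\Irr(H,c)$. Let $A=A_1,\dots,A_s$ be the images of $A$ under $H$. The group $K=\prod_i\Sym(A_i)$ is normal in $H$ and contained in $M$.

Each point of $A_i-\Om_0$ is moved by a $p$-cycle in $D$. That cycle stabilises $A_i$, since otherwise it would move at least $p|A_i|\ge2p$ points. So it lies in $K$. Hence $D\cap K$ fixes points of $A_1$ but no point of $A_i$ for $i>1$.

By \cite[Theorem 9.26]{Na1}, $c_M$ covers a block $f_1\otimes\dots\otimes f_s$ of $K$ with defect group $D\cap K$. Then $f_1$ has non-empty $p$-core and the other $f_i$ have empty $p$-core. The inertia group of this block in $H$ therefore lies in $M$. Apply the Fong--Reynolds theorem \cite[Theorem 9.14]{Na1} in both $M$ and $H$. It shows that induction maps $\Irr(M,c_M)$ bijectively onto the irreducible characters of the block $c_M^H=c$, as claimed.

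This bijection preserves defects and commutes with $\Gamma$. By Theorem~\ref{thm:ev}(a) and the equality of the two sets $\cS$, a character $\psi\in\Irr(M,c_M)$ lies in $\I_M$ if and only if $\Ind_M^G\psi\in\I_G$, and this holds if and only if $\Ind_M^H\psi\in\I_H$. So $\Ind_M^H\circ F_M$ restricts to a bijection between the required sets, and it satisfies~\eqref{eq:ind}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\cS=\cS(G,P,H)$. By Theorem~\ref{thm:ev}(d), every member of $\Irr^*(G)$ or $\Irr^*(H)$ lies in a block with a defect group $D\le P$ such that $D\notin\cS$. For such $D$, the inclusion ${}^gD\le P$ forces $g\in H$. Thus $N_G(D)\le H$, and two such subgroups that are conjugate in $G$ are conjugate in $H$. Brauer's first main theorem therefore pairs these blocks of $G$ bijectively with those of $H$.

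For each pair we have $\cS(G,D,H)\subset\cS$. Hence the union of the bijections given by Proposition~\ref{prop:blocks} satisfies~\eqref{eq:ind} and is a matching for $(G,P,H)$. Its restriction to $\pm\Irr^*(G)$ has properties (i)--(iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irc}]
Let $K\in\{G,H\}$. Since $P\notin\cS(G,P,H)$, every element of $\I_K$ has degree divisible by $p\,|K:P|_p$. So $\Irr_0(K,P)\subset\Irr^*(K)$. Parts (i), (ii) and (iv) of Theorem~\ref{thm:main} now give (IRC), (IRC-Bl) and (WIRC).

A member of $\Irr(K,P)-\Irr_0(K,P)$ either lies in $\I_K$ or corresponds under $F$ to a character of the same defect. With Theorem~\ref{thm:ev}(a), \eqref{eq:res} and~\eqref{eq:ind}, this gives (pRes) and (pInd).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
If $P'$ is a Sylow $p$-subgroup containing $x$, then $\langle x\rangle$ is subnormal in $N_G(P')$, so $N_G(P')\le H$. In particular $(G,H)$ is admissible. If $x\in{}^yP$, then ${}^yP={}^hP$ for some $h\in H$, whence $y\in hN_G(P)\subset H$. So $\langle x\rangle$ is not negligible.

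It follows that no negligible subgroup contains a conjugate of $g$. Hence every element of $\I_G$ or $\I_H$ vanishes at $g$. The result follows from parts (i) and (ii) of Theorem~\ref{thm:main}.
\end{proof}

\section{A counterexample for solvable groups}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The quaternion group $Q_8\le\mathrm{SL}_2(3)$ preserves a non-degenerate alternating form on $\F_3^2$. The group $D_8$ of signed permutation matrices preserves the standard symmetric form. So the central product $P=Q_8\circ D_8$ acts on $V=\F_3^2\otimes\F_3^2$ and preserves a non-degenerate alternating form $\langle\,,\rangle$. The group $P$ is extraspecial of order $32$, and its central involution $z$ acts as $-1$.

Let $E=V\times\F_3$, with product $(v,a)(v',a')=(v+v',\,a+a'+\langle v,v'\rangle)$. This is an extraspecial group of order $3^5$, and $P$ acts on it through the first coordinate. Put $G=E\rtimes P$ and $Z=Z(E)$. Since $C_E(z)=Z$, we have $H=N_G(P)=Z\times P$. For $y\in E$, we have $z\in{}^yP$ only if $y$ centralises $z$. Hence no member of $\cS(G,P,H)$ contains $z$.

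A subgroup of $P$ not containing $z$ embeds in $P/\langle z\rangle$, so it is elementary abelian. Up to sign, the non-central involutions of $P$ are
\[
1\otimes s_1,\quad1\otimes s_2,\quad i\otimes r,\quad j\otimes r,\quad k\otimes r,
\]
where $s_1,s_2\in D_8$ are non-commuting reflections, $r\in D_8$ has order $4$, and $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. These five elements anticommute in pairs. Thus every member of $\cS(G,P,H)$ has order at most $2$.

Define a homomorphism $t\colon\C(H)\to\Z$ by
\[
t(\xi)=\tfrac12\bigl(\xi(1)+\xi(z)\bigr).
\]
An irreducible character of $H$ is either linear and trivial on $z$, or of degree $4$ with value $-4$ at $z$. So $t=1$ on $\Irr_0(H,P)$ and $t=0$ on $\C^2(H,P)$. Each generator of $\I_H$ is induced from a subgroup that does not contain the central element $z$ and has index divisible by $16$. Therefore $t(\I_H)\subset8\Z$. Consequently, (WIRC) would imply
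\begin{equation}\label{eq:eight}
t(\Res^G_H\chi)\equiv\pm1\pmod8\qquad\text{for every }\chi\in\Irr(G)\text{ of odd degree.}
\end{equation}

An irreducible character of $E$ of degree $9$ is determined by its restriction to $Z$, so it is $P$-invariant. As $|E|$ and $|P|$ are coprime, it extends to some $\chi\in\Irr(G)$ \cite[Corollary 8.16]{Is}. Let $\varrho$ afford $\chi$. The $81$ matrices $\varrho(v,0)$, for $v\in V$, form a basis of the full matrix algebra. Conjugation by $\varrho(z)$ permutes this basis by $v\mapsto-v$, so it has trace $1$. Thus $|\chi(z)|^2=1$, and $\chi(z)=\pm1$. It follows that $t(\Res^G_H\chi)$ is $5$ or $4$, which contradicts~\eqref{eq:eight}.
\end{proof}

\end{document}
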